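\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\DD{\mathcal D}
\newcommand\EE{\mathcal E}
\newcommand\TT{\mathcal T}
\newcommand\NN{\mathcal N}
\newcommand\id{\mathrm{id}}
\newcommand\IM{\operatorname{Im}}
\newcommand\dv{\operatorname{div}}
\newcommand\dist{\operatorname{dist}}
\newcommand\hO{\widehat\Omega}
\newcommand\tY{\widetilde Y}
\newcommand\eps{\varepsilon}
\newcommand\An{\textup{(An)}}

\begin{document}

\title[Shifts and orbit preserving diffeomorphisms]{Smooth shifts and the topological type of the group of orbit preserving diffeomorphisms}
\author{Claude}
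\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a smooth flow on a closed manifold, and let $\DD_0$ be the identity path component, in the $C^\infty$ topology, of the group of diffeomorphisms preserving each trajectory. Under a condition on fixed points that holds for all non-trivial analytic flows and for all fixed points with non-zero linear part, we prove that $\DD_0$ is homeomorphic to $L\times\ell_2$. Here $L$ is a line, a circle, or a curve locally homeomorphic to $\Q\times\R$. We determine which case occurs, and when the shift map is a covering. In particular, a single non-recurrent trajectory, or positive entropy, makes $\DD_0$ contractible. The result fails for a flow whose fixed points all have non-zero $2$-jet.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a closed connected $C^\infty$ manifold of dimension $m$, let $F$ be a smooth vector field on $M$, and let $\Phi$ be its flow and $\Sigma$ its set of zeros. Points outside $\Sigma$ are called \emph{regular}. All spaces of maps carry the $C^\infty$ topology. The \emph{shift map} $\varphi:C^\infty(M,\R)\to C^\infty(M,M)$ is given by
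$$\varphi(\alpha)(x)=\Phi(x,\alpha(x)).$$
Let $\EE$ consist of the smooth maps $M\to M$ that send each trajectory into itself and are local diffeomorphisms at the points of $\Sigma$. Let $\DD\subset\EE$ be the group of diffeomorphisms in $\EE$, and let $\EE_0$ and $\DD_0$ be the identity path components.

Maksymenko \cite[Theorem~1]{M03} considered flows that project onto a non-trivial linear flow near each fixed point. He stated that $\IM\varphi=\EE_0$, that $\varphi$ is a homeomorphism or a $\Z$-covering onto its image, and that $\DD_0$ and $\EE_0$ are contractible or homotopy equivalent to $S^1$. The first assertion is correct, even if the path component is taken in the compact-open topology; see \cite{M10}. The second fails for irrational flows on the torus, as he pointed out in \cite{M11}.

The corrected theorem of \cite{M11} is, to our knowledge, the strongest published result. It requires that \emph{every} non-closed trajectory be non-recurrent, that \emph{every} first return map have finite order or an eigenvalue off the unit circle, and that the fixed points be built from linear fields and reduced Hamiltonian fields of homogeneous polynomials in two variables. This excludes, for instance, all Anosov flows. For a foliation without singularities, the leaf preserving diffeomorphisms also form a Lie group, but in a topology that may be finer than the induced one; see \cite{MNR}. Our subject is the induced topology.

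We make no assumption on regular trajectories, and only the following one on fixed points.

\begin{defn}
A point $z\in\Sigma$ is \An\ if there are smooth coordinates and a smooth $1$-form $\omega$ near $z$ such that $g=\omega(F)$ is a non-zero real analytic germ in these coordinates.
\end{defn}

This holds if $DF(z)\ne0$, since a component of $F$ can then be taken as a coordinate. It also holds if $z$ is a zero of finite multiplicity, or if some component of $F$ is a non-zero analytic germ up to a non-vanishing factor. So it covers all non-trivial analytic flows and all fixed points allowed in \cite{M03,M11}.

A path from $\id$ to $f$ in $\EE$ moves each regular point $x$ along its trajectory for a well-defined time $\alpha(x)$. We call $\alpha:M\setminus\Sigma\to\R$ an \emph{admissible shift function} of $f$. We write $\alpha_n\to\infty$ if $\alpha_n$ tends to $+\infty$ uniformly on compact subsets of $M\setminus\Sigma$.

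\begin{defn}
The flow is \emph{rigid} if there are $f_n\in\DD_0$ with $f_n\to\id$ that have admissible shift functions $\alpha_n\to\infty$. It is \emph{periodic} if there is a non-trivial smooth circle action each of whose orbits lies in a trajectory of $\Phi$.
\end{defn}

Periodic flows are rigid. Rigidity is an orbital analogue of the uniform rigidity of \cite{GM} and of the approximate identities of \cite{GG}. For a regular point $x$, let $\Pi_t(x)$ be the map induced by $D\Phi_t(x)$ on the normal bundle $TM/\R F$.

\begin{thm}\label{main}
Suppose that every fixed point of $\Phi$ is \An.
\begin{enumerate}
\item[\rm(A)] If $\Phi$ is periodic, then $\varphi$ is a homeomorphism or a $\Z$-covering onto its image. Otherwise $\varphi$ is injective, and it is a homeomorphism onto its image if and only if there are no $\alpha_n\in C^\infty(M,\R)$ with $\varphi(\alpha_n)\to\id$ and $\alpha_n\to\infty$. In particular, it is such a homeomorphism if $\Phi$ is not rigid.
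\item[\rm(B)] The inclusion $\DD_0\subset\EE_0$ is a homotopy equivalence, and $\DD_0$ is homeomorphic to $L\times\ell_2$, where
\begin{itemize}
\item $L=\R$ if $\Phi$ is not rigid;
\item $L=S^1$ if $\Phi$ is periodic;
\item $L$ is a continuous one-to-one image of $\R$, locally homeomorphic to $\Q\times\R$, in the remaining case.
\end{itemize}
In the last case $\DD_0$ is not homotopy equivalent to a CW-complex.
\item[\rm(C)] The flow is not rigid, so $\DD_0$ and $\EE_0$ are contractible, under any one of the following conditions:
\begin{enumerate}
\item[\rm(1)] some point does not belong to its $\omega$-limit set;
\item[\rm(2)] $\|\Pi_t(x)\|+\|\Pi_t(x)^{-1}\|\to\infty$ as $t\to+\infty$ for some regular $x$;
\item[\rm(3)] $\Phi$ has positive topological entropy;
\item[\rm(4)] the group $\{e^{tDF(z)}\}_{t\in\R}$ is unbounded for some $z\in\Sigma$.
\end{enumerate}
If all regular trajectories are closed and their first return germs have finite order, then $\Phi$ is periodic or not rigid.
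\end{enumerate}
\end{thm}

Thus, on a closed manifold and in the $C^\infty$ topology, the covering and homotopy assertions of \cite[Theorem~1]{M03} fail exactly for the rigid non-periodic flows. By (C), no flow allowed in \cite{M11} is of this kind. One would like to remove the hypothesis on fixed points too. This is impossible: although a non-zero $1$-jet suffices, a non-zero $2$-jet does not.

\begin{thm}\label{example}
There is a smooth vector field on $T^3$ that satisfies {\rm(C)(1)}, has non-zero $2$-jet everywhere, and has the following properties. The map $\varphi$ is not a covering onto its image, and neither $\DD_0$ nor $\EE_0$ is homotopy equivalent to a CW-complex.
\end{thm}

We do not treat non-compact manifolds, boundaries, or $C^r$ topologies with finite $r$. The plan is as follows.

Section~\ref{s:prel} recalls facts on shift functions and analytic functions.

Section~\ref{s:flux}. Shift functions can be unbounded near $\Sigma$, so we replace them by vector fields tangent to the trajectories. The construction adapts the classical volume flux (see \cite{Ba}), and its inverse $\Theta$ is given by Moser's method \cite{Mo}.

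Section~\ref{s:local} contains the main estimate: near an \An-point, a shift that is close to the identity, and has small shift function away from $\Sigma$, has small flux.

Sections~\ref{s:image} and~\ref{s:sections} describe the image of $\Theta$ and decide when $\Theta$ has local sections.

Sections~\ref{s:proof} and~\ref{s:example} prove Theorems~\ref{main} and~\ref{example}.

\section{Preliminaries}\label{s:prel}
Until Section~\ref{s:example} every fixed point is assumed to be \An. Hence $F$ vanishes to finite order only, and $\Sigma$ is nowhere dense.

\subsection{Shift functions}
A \emph{shift function} of a smooth map $f:U\to M$, where $U\subset M$ is open, is a continuous function $\alpha$ on $U\setminus\Sigma$ with $f(x)=\Phi(x,\alpha(x))$. If $a=\alpha(x)$ and $p_1$ is the time coordinate of a flow box at $f(x)$, then near $x$
\begin{equation}\label{e:box}
\alpha=a+p_1\circ f-p_1\circ\Phi_a .
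\end{equation}
So $\alpha$ is smooth. Also, if $f_n\to\id$ and $\alpha_n\to0$ locally uniformly, then all derivatives of $\alpha_n$ tend to $0$ locally uniformly.

A path $f_t$ in $\EE$ with $f_0=\id$ has unique shift functions $\alpha_t$ that depend continuously on $t$ and satisfy $\alpha_0=0$; see \cite{M03,M10}. Indeed, a trajectory meets a flow box in countably many plaques, so the path $f_t(x)$ stays in one plaque while it stays in the box. One then subdivides the parameter interval and uses the time coordinates of the boxes.

Fix a Riemannian metric. Since $F(\Phi_tx)=D\Phi_t(x)F(x)$, there is $\tau>0$ such that
\begin{equation}\label{e:tau}
\dist(\Phi_tx,x)\ge\tfrac12|t|\,|F(x)|\qquad(x\in M,\ |t|\le\tau).
\end{equation}
The same is true for the Euclidean metric on a compact part of a chart.

\begin{lem}\label{gap}
Let $P$ be a connected space, let $a:P\to M\setminus\Sigma$ and $\beta:P\to\R$ be continuous, and put $b=\Phi(a,\beta)$. Suppose $\dist(a,b)<\tau|F(a)|/2$ on $P$. If $|\beta|\le\tau$ at one point, then $|\beta|\le2\dist(a,b)/|F(a)|$ on $P$.
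\end{lem}
\begin{proof}
By \eqref{e:tau}, $|\beta|$ never equals $\tau$. So $|\beta|<\tau$ on $P$, and \eqref{e:tau} applies everywhere.
\end{proof}

\subsection{Analytic functions}
Let $z$ be a fixed point, $g=\omega(F)$ as in \An, and $k$ the order of $g$ at $z$. Let $Z_i$ be the set where all derivatives of $g$ of order less than $i$ vanish. On a small ball $U$ about $z$ we have $|g|\le C|F|$, and the $k$-jets of $g$ and $F$ are bounded away from zero. Thus $Z_0=U$ and $Z_{k+1}=\emptyset$. For $U$ small enough, the following theorems of \L ojasiewicz hold. See \cite{BM} for the first three and \cite{Lo}, \cite[Ch.~VI]{Ma} for the last.
\begin{enumerate}
\item[(L1)] $|\nabla g|\ge|g|^{1-1/p}$ for some integer $p\ge k$.
\item[(L2)] There is $\ell\ge1$ such that, for $i<k$, the number $\dist(x,Z_{i+1})^\ell$ is at most the norm of the $i$-jet of $g$ at $x$.
\item[(L3)] The sets $Z_i$ are locally connected.
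\item[(L4)] The ideal $gC^\infty(U)$ is closed. Hence, by the open mapping theorem, multiplication by $g$ is a closed embedding of $C^\infty(U)$ into itself.
\end{enumerate}
Let $\gamma$ be the unit speed gradient line of $|g|$ starting at a point outside $Z_1$. By (L1), $|g|^{1/p}$ grows along $\gamma$ at rate at least $1/p$. So, while $\gamma$ stays in $U$,
\begin{equation}\label{e:cusp}
|g(\gamma(s))|\ge(s/p)^p .
\end{equation}

A vector field $X$ is \emph{tangent} if $X(x)\in\R F(x)$ for every $x$; in particular, it vanishes on $\Sigma$. Let $\TT$ be the Fr\'echet space of smooth tangent fields on $M$.

\begin{lem}\label{division}
The map $\lambda\mapsto\lambda F$ is a closed embedding of $C^\infty(M,\R)$ into $\TT$. There is $d$ such that each $X\in\TT$ satisfies $|X|^d\le C_X|F|$ for some constant $C_X$.
\end{lem}
\begin{proof}
If $\lambda_nF$ converges, then so does $\lambda_n$. This is clear near regular points and follows from (L4) near fixed points. The first statement follows, and so $\sup|\lambda|\le C\|\lambda F\|_{C^{d-1}}$ for some $d$.

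Let $\rho=|X(x)|>0$. A ball of radius $c_X\rho$ about $x$ contains no zeros of $X$, hence none of $F$. Take a standard bump function $\chi$ in this ball with $\chi(x)=1$. Then $\chi X=\lambda F$ with $\lambda$ smooth, and $\rho/|F(x)|=|\lambda(x)|\le C_X\rho^{1-d}$.
\end{proof}

\section{Maps generated by tangent fields}\label{s:flux}
Divergences and Jacobians $Jf\ge0$ are taken with respect to the Riemannian density $\mu$. Put $j(x,t)=J\Phi_t(x)$. The \emph{flux} of a shift function $\alpha$ is the vector field
$$X[\alpha](x)=\Bigl(\int_0^{\alpha(x)}j(x,t)\,dt\Bigr)F(x),$$
defined at regular points. It determines $\alpha$.

To compute with it, parametrize a regular trajectory by $s\mapsto\Phi(x_0,s)$ and use the coordinate $u=\int_0^sj(x_0,t)\,dt$ on the $s$-line. Since $\partial_sj=j\dv F$, a tangent field $\xi\,\partial_u$ has divergence $d\xi/du$. Lift the shift $f$ to the map $s\mapsto s+\alpha$. The identity $j(x_0,s+t)=j(x_0,s)\,j(\Phi_sx_0,t)$ gives
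\begin{equation}\label{e:u}
X[\alpha]=(u\circ f-u)\,\partial_u .
\end{equation}
Also $Df(x)=D\Phi_a(x)\circ(1+F\otimes d\alpha)$, where $a=\alpha(x)$. Therefore
\begin{equation}\label{e:div}
1+\dv X[\alpha]=j(x,\alpha(x))(1+F\alpha),\qquad Jf=|1+\dv X[\alpha]|.
\end{equation}

Let $\kappa$ be a shift by $\beta$ with $F\beta>-1$, and put $\kappa^\sharp X=J\kappa\cdot(D\kappa)^{-1}(X\circ\kappa)$. Then $J\kappa=d(u\circ\kappa)/du$, so $\kappa^\sharp(\xi\partial_u)=(\xi\circ\kappa)\partial_u$. The map $f\circ\kappa$ has the shift function $\beta+\alpha\circ\kappa$, and \eqref{e:u} gives
\begin{equation}\label{e:cocycle}
X[\beta+\alpha\circ\kappa]=X[\beta]+\kappa^\sharp X[\alpha].
\end{equation}
We denote the flow of a field $Y$ by $Y^t$. If $Y=\xi\partial_u$ is tangent, then $\xi\circ Y^t=JY^t\cdot\xi$. So the shift function that this flow gives to $Y^1$ has flux
\begin{equation}\label{e:flow}
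\Bigl(\int_0^1JY^t\,dt\Bigr)Y .
\end{equation}

Let $\hO$ consist of the $X\in\TT$ such that $\dv X>-1$ on $\Sigma$ and $X=X[\alpha]$ on $M\setminus\Sigma$ for some function $\alpha=\alpha^X$. Put $\Omega=\{X\in\TT:\dv X>-1\}$. Both sets are convex, because the range of $a\mapsto\int_0^aj(x,t)\,dt$ is an interval. For $X\in\hO$, let $\Theta(X)$ be the shift by $\alpha^X$, extended by the identity on $\Sigma$.

\begin{lem}\label{moser}
The sets $\Omega\subset\hO$ are open in $\TT$, and $\Theta$ is a continuous map $\hO\to\EE_0$. The map $\Theta(X)$ is a diffeomorphism if and only if $X\in\Omega$. In that case $\Theta(X)\in\DD_0$, and the arc $\Phi(x,[0,\alpha^X(x)])$ has length at most $C_X|X(x)|$.
\end{lem}
\begin{proof}
Let $X\in\TT$ satisfy $\dv X>-1$ on $\Sigma$. Follow the time dependent field
\begin{equation}\label{e:moser}
-X/(1+t\dv X)
\end{equation}
from $t=1$ to $t=0$, and call the resulting map $h$. It is defined on a neighbourhood of $\Sigma$ that can be kept fixed when $X$ varies slightly. There it is a local diffeomorphism and depends continuously on $X$. If $X\in\Omega$, it is a diffeomorphism of all of $M$. Writing $X=\xi\partial_u$, we see that $u+t\xi(u)$ is constant along solutions. So $u\circ h=u+\xi$, that is, $h$ has flux $X$.

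This proves $\Omega\subset\hO$, and gives openness and continuity near $\Sigma$. On a compact set of regular points they follow from the implicit function theorem. The path $\Theta(tX)$ joins $\id$ to $\Theta(X)$. The length bound is Gronwall's inequality for \eqref{e:moser}. Finally, if $\Theta(X)$ is a diffeomorphism, then $1+\dv X$ has no zeros by \eqref{e:div}. Its mean value is $1$, so it is positive.
\end{proof}

The next lemma does not assume that $X_n$ converges.

\begin{lem}\label{transl}
Let $X_n,X\in\hO$ and $\Theta(X_n)\to\Theta(X)$. Let $W_n\to W$ in $\TT$, with $X+W\in\hO$. Then $X_n+W_n\in\hO$ for large $n$, and $\Theta(X_n+W_n)\to\Theta(X+W)$.
\end{lem}
\begin{proof}
Put $f_n=\Theta(X_n)$ and $\alpha_n=\alpha^{X_n}$. By \eqref{e:div}, $\dv X_n\to\dv X$ on a neighbourhood of $\Sigma$. Let $h_n$ be obtained by following
$$-W_n/(1+\dv X_n+t\dv W_n)$$
from $t=1$ to $t=0$. These maps are defined and converge on a fixed neighbourhood of $\Sigma$. If $X_n=\xi\partial_u$ and $W_n=\eta\partial_u$, then $u+\xi+t\eta$ is constant along solutions. So $f_n\circ h_n$ has flux $X_n+W_n$, and likewise for the limit. This settles the lemma near $\Sigma$.

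At regular points write $W_n=\nu_nF$. The field $X_n+W_n$ is the flux of $\alpha_n+\beta_n$ exactly when
$$j(x,\alpha_n(x))\int_0^{\beta_n(x)}j(f_n(x),t)\,dt=\nu_n(x).$$
The first factor is the Jacobian, with respect to $i_F\mu$, of the map induced by $Df_n$ on $TM/\R F$. Hence it converges with all derivatives to $j(x,\alpha^X(x))$. The limit equation is solvable by assumption. By the implicit function theorem, on each compact set of regular points $\beta_n$ exists for large $n$ and converges. So $\Phi(f_n,\beta_n)$ converges there to $\Theta(X+W)$.
\end{proof}

\section{Small shifts near a fixed point}\label{s:local}
We work in an \An-chart at $z\in\Sigma$, with the Euclidean norm and the ball $U$ of Section~\ref{s:prel}. A \emph{null sequence} consists of smooth maps $f_n:U\to\R^m$ fixing $\Sigma\cap U$ pointwise, together with shift functions $\alpha_n$, such that
\begin{itemize}
\item $v_n=f_n-\id$ tends to $0$ uniformly with all derivatives;
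\item $\alpha_n\to0$ uniformly on compact subsets of $U\setminus\Sigma$.
\end{itemize}
We will need one of two further conditions.
\begin{enumerate}
\item[(a)] $|v_n|^d\le C_n|F|$ for some constants $C_n$, with $d$ from Lemma~\ref{division}.
\item[(b)] There are families $(f_{n,t},\alpha_{n,t})_{t\in[0,1]}$, starting at $(\id,0)$ and ending at $(f_n,\alpha_n)$, such that $f_{n,t}(x)$ is continuous in $t$ and $(f_{n,t_n},\alpha_{n,t_n})$ is a null sequence for every choice of $t_n$.
\end{enumerate}

\begin{thm}\label{key}
Let a null sequence satisfy {\rm(a)} or {\rm(b)}, and put $X_n=X[\alpha_n]$. There is a neighbourhood of $z$ on which the following holds for every $r$. For large $n$ the field $X_n$ has a $C^r$ extension vanishing on $\Sigma$, and the $C^r$ norms of these extensions tend to $0$.
\end{thm}

The proof occupies this section. On a shrinking ball we approximate $f_n$ to all orders by the time-one map of a small field. We show that this field is almost tangent, and that it follows the same arcs as $\alpha_n$. Formula \eqref{e:flow} then estimates $X_n$.

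Fix closed balls $U'\supset U''$ about $z$, of one half and one quarter of the radius of $U$. A \emph{scale} is a sequence $(x_n,\sigma_n)$ with
$$x_n\in U',\qquad 0<\sigma_n\to0,\qquad |v_n(x_n)|=o(\sigma_n).$$
Let $B_n(c)$ be the closed ball of radius $c\sigma_n$ about $x_n$. A sequence of maps is \emph{negligible} on a sequence of sets if, for all $i\ge0$ and $a>0$, its derivatives of order $i$ are $O(\sigma_n^a)$ on these sets. Multiplication by a fixed power of $\sigma_n^{-1}$ preserves this property. We often omit the index $n$.

\subsection{An approximate flow}
The first lemma uses the classical logarithm in a group of jets.

\begin{lem}\label{approx}
For every scale there are vector fields $Y_n\to0$ in $C^\infty$ and smooth tangent fields $H_{n,t}$ on $B_n(10)$, $|t|\le5$, such that
$$Y_n^1-f_n,\qquad (Y_n^t)_*F-H_{n,t},\qquad [Y_n,F]\wedge F$$
are negligible on $B_n(10)$, uniformly in $t$.
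\end{lem}
\begin{proof}
Translate $x_n$ to the origin, and fix an integer $N$. Define
$$\hat f_n(y,s)=\bigl(f_n(y)+(s/\sigma_n-1)v_n(0),\ s\bigr).$$
These maps fix the origin of $\R^{m+1}$ and tend to the identity. On the slice $s=\sigma_n$ they coincide with $f_n$.

The $N$-jets of diffeomorphisms that fix the origin and preserve $s$ form a finite-dimensional Lie group. So for large $n$ there is a polynomial field $\hat Y_n\to0$ of degree at most $N$, vanishing at the origin and tangent to the slices, such that $\hat Y_n^1$ and $\hat f_n$ have the same $N$-jet.

Let $T_n$ be the action of $(\hat f_n)_*$ on the space of $(N-1)$-jets of vector fields at the origin. Let $D$ be the dimension of this space and $\chi$ the characteristic polynomial of $T_n$. Then $T_n\to1$, and $(\hat Y_n^t)_*$ acts as the principal power $T_n^t$. By the Cayley--Hamilton theorem, $T_n^t=\sum_{i<D}c_i(t)T_n^i$, where
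$$\sum_{i<D}c_i(t)w^i=\frac1{2\pi\sqrt{-1}}\oint_{|\zeta-1|=1/2}\zeta^t\,\frac{\chi(\zeta)-\chi(w)}{(\zeta-w)\chi(\zeta)}\,d\zeta .$$
The real functions $c_i$ and their derivatives are bounded for $|t|\le5$, uniformly for large $n$.

Regard $F$ as a field independent of $s$, and put $\hat H_t=\sum c_i(t)(\hat f_n^{\,i})_*F$. The differences $\hat Y^1_n-\hat f_n$ and $(\hat Y_n^t)_*F-\hat H_t$, and the $t$-derivative of the latter, have zero $(N-1)$-jet at the origin and uniformly bounded derivatives near it. Restrict everything to $s=\sigma_n$. By Taylor's formula, their derivatives of order $i\le N$ are $O(\sigma_n^{N-i})$ on $B_n(10)$. On this slice $\hat H_t$ and $\partial_t\hat H_t$ are tangent, because $(f_n^i)_*F$ is tangent. The $t$-derivative at $t=0$ therefore gives the same bound for $[Y_n,F]\wedge F$.

Thus, for each $N$ and all large $n$, we have $\|Y_n\|_{C^N}\le1/N$ and errors at most $\sigma_n^{N-i-1}$. It remains to let $N$ tend to infinity slowly enough with $n$.
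\end{proof}

Since $Y^1(y)-y=\bigl(\int_0^1DY^t(y)\,dt\bigr)Y(y)$, on $B_n(10)$ we have
\begin{equation}\label{e:Yv}
|Y|=(1+o(1))|v|+O(\sigma^a)\quad\text{for every }a.
\end{equation}
In particular, $|Y|=o(\sigma)$ there.

\subsection{Short arcs}
A regular point $y$ is \emph{short} for $f_n$ if the parametrized arc $\Phi(y,[0,\alpha_n(y)])$ lies in the chart and has length at most $2|v_n(y)|$. A scale is \emph{anchored} if, for large $n$, every $y\in B_n(1)$ with $|g(y)|\ge\sigma_n^{p+1}$ is short.

\begin{lem}\label{tangency}
For an anchored scale, $Y_n\wedge F$ is negligible on $B_n(10)$ along a subsequence.
\end{lem}
\begin{proof}
Rescale $B_n(1)$ to the unit ball. Divide each of $F$ and $g$ by the norm of its rescaled $k$-jet at the centre. These norms are at least $c\sigma^k$, so the derivatives of order greater than $k$ of the quotients tend to zero. Along a subsequence, both quotients converge in $C^\infty$ to non-zero polynomial maps.

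Choose a small ball inside the unit ball on whose closure neither limit vanishes. There $|g|\ge c'\sigma^k$, so its points are short. If the ball is small enough, it carries flow box coordinates $(s,I)\in\R\times\R^{m-1}$ for the normalized field, and these coordinates converge as $n\to\infty$.

After rescaling we still have $f_n\to\id$ and $Y_n\to0$, and short arcs have length $o(1)$. Hence $I\circ f_n=I$ on a smaller ball. Write $Y=e\,\partial_s+q\cdot\partial_I$. Since $[Y,F]\wedge F$ is negligible, so is $\partial_sq$. From
$$Yq=e\,\partial_sq+(\partial_Iq)\,q,\qquad \partial_Iq=o(1),$$
we obtain $|q\circ Y^t-q|\le o(1)|q|+O(\sigma^a)$ for $0\le t\le1$ and every $a$. On the other hand,
$$\int_0^1q\circ Y^t\,dt=I\circ Y^1-I\circ f_n$$
is negligible. So $q=O(\sigma^a)$ for every $a$.

In the original coordinates, this says that $Y\wedge F=O(\sigma^a)$ for every $a$ on a ball of radius $c''\sigma$ inside $B_n(1)$. All derivatives of $Y\wedge F$ are bounded. So its Taylor polynomial of degree $N-1$ at $x_n$ is $O(\sigma^N)$ on that ball. Norms on polynomials of bounded degree are equivalent; hence the derivatives of order $i\le N$ of $Y\wedge F$ are $O(\sigma^{N-i})$ on $B_n(10)$. Here $N$ is arbitrary.
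\end{proof}

Put $P_n=\bigl(\int_0^1JY_n^t\,dt\bigr)Y_n$. These fields tend to $0$ with all derivatives.

\begin{lem}\label{branch}
Consider an anchored scale for which $Y_n\wedge F$ is negligible on $B_n(10)$. Let $y_n\in B_n(1/2)$ satisfy $|F(y_n)|\ge\sigma_n^a$ for some $a\ge1$. Then $y_n$ is short for large $n$, and $X_n-P_n$ is negligible at $y_n$.
\end{lem}
\begin{proof}
\emph{Step 1: an exactly tangent flow.} At regular points let $\tY$ be the orthogonal projection of $Y$ onto $\R F$. Put
$$V(b,c)=\{y\in B_n(c):|F(y)|\ge\sigma^b\},\qquad b\ge1.$$
For $y\in V(b,3)$ and $|t|\le5$, the field $(Y^t)_*F$ has norm $(1+o(1))|F(y)|$ at $Y^t(y)$. So $|H_t|\ge\sigma^b/2$ at this point. Thus the point is regular, and near it $\tY$ is the projection of $Y$ onto $\R H_t$. Moreover, $H_t$ has bounded derivatives, and $Y\wedge H_t$ differs negligibly from $(Y^t)_*(Y\wedge F)$. Hence $\tY-Y$ is negligible on $\bigcup_{|t|\le5}Y^t(V(b,3))$, for every $b$.

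The set $V(b+1,3)$ contains the $\sigma^{b+1}$-neighbourhood of $V(b,2)$. Apply Gronwall's inequality to the two flows and their variational equations. It shows that, for $|t|\le3$, the map $\tY^t$ is defined on $V(b,2)$ and on $f(V(b,2))$, and that $\tY^t-Y^t$ is negligible there.

Put $\kappa=\tY^{-1}\circ f$, where $\tY^{-1}$ is the time $-1$ map. Then $\kappa-\id$ is negligible on $V(b,2)$. If $\tilde\alpha$ is the shift function of $\tY^1$ given by the flow, then $\beta=\alpha-\tilde\alpha\circ\kappa$ is a shift function of $\kappa$. By Lemma~\ref{gap}, on a connected subset of $V(b,1)$ either $|\beta|>\tau$ everywhere, or $|\beta|\le2\sigma^{-b}|\kappa-\id|$ everywhere.

\emph{Step 2: for large $n$, a point $y\in V(b,1)$ is short if and only if $|\beta(y)|\le\tau$.} Let $A$ be the arc swept out by
$$\tY^t(\Phi_s(y)),\qquad |t|\le3,\quad |s|\le\sigma^2,$$
regarded as an interval in the time line of $y$. Let $A_1$ be its part with $t=1$. Then $\alpha(y)\in A_1$ if and only if $|\beta(y)|\le\sigma^2$. The maps $\tY^t\circ\Phi_s$ have derivative $1+o(1)$ at $y$ and carry $F$ to a positive multiple of $F$. So the unit tangent of $A$ is constant up to $o(1)$, and the length of every subarc is $1+o(1)$ times its chord.

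If $|\beta(y)|\le\tau$, then $|\beta(y)|\le\sigma^2$ by Step~1. So $\alpha(y)\in A$, and $y$ is short.

Conversely, $A$ extends from $y$ in each direction by at least
$$(1-o(1))\bigl(3|\tY(y)|+\sigma^2|F(y)|\bigr),$$
which exceeds $2|v(y)|$ by \eqref{e:Yv}. So if $y$ is short, then $\alpha(y)\in A$. The distance from $f(y)$ to $\tY^1(y)$ is smaller than any fixed power of $\sigma$, whereas $A_1$ extends from $\tY^1(y)$ by at least $\sigma^{b+2}/2$ in each direction. Hence $\alpha(y)\in A_1$.

\emph{Step 3.} Go straight from $y_n$ to a point outside $Z_1$ at distance at most $\sigma^{a+1}$. Then follow the gradient line of $|g|$ for length $\sigma/4$. Within distance $2\sigma^{a+1}$ of $y_n$ we have $|F|\ge\sigma^a/2$. On the rest of this path, $|g|\ge(\sigma^{a+1}/p)^p$ by \eqref{e:cusp}. So the path lies in $V(b,1)$ for some fixed $b$. At its end $|g|\ge(\sigma/4p)^p\ge\sigma^{p+1}$, so the end is short.

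By Steps~1 and~2, $y_n$ is short and $|\beta(y_n)|$ is smaller than any fixed power of $\sigma$. Differentiate the identity $\Phi(y,\beta(y))=\kappa(y)$ repeatedly. The highest derivative of $\beta$ has the coefficient $F(\kappa(y_n))$, of norm at least $\sigma^a/2$. So, by induction, $\beta$ is negligible at $y_n$. By \eqref{e:cocycle} and \eqref{e:flow},
$$X_n=X[\beta]+\kappa^\sharp\Bigl(\bigl({\textstyle\int_0^1}J\tY^t\,dt\bigr)\tY\Bigr),$$
and this differs negligibly from $P_n$ at $y_n$.
\end{proof}

\begin{lem}\label{anchored}
Every scale with $x_n\in U''$ is anchored.
\end{lem}
\begin{proof}
We use a standard point selection argument. Put $s(y)=|g(y)|^{1/(p+1)}$, and let $\eps_n$ be the supremum of $s$ over the regular points of $U'$ that are not short for $f_n$ (zero if there are none). Since $\alpha_n\to0$ on compact sets of regular points, $\eps_n\to0$. Choose $\delta_n\to0$ bounding both $\|Dv_n\|$ and $|v_n(x_n)|/\sigma_n$.

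Suppose that for infinitely many $n$ some $y\in B_n(1)$ with $s(y)\ge\sigma_n$ is not short. Then
\begin{equation}\label{e:sel}
|v_n(y)|\le2\delta_ns(y).
\end{equation}
If there is a point $y'$ that is not short and satisfies $|y'-y|\le2s(y)\le s(y')$, replace $y$ by $y'$, and repeat. This preserves \eqref{e:sel}. Each step at least doubles $s$, and $s\le\eps_n$ while we remain in $U'$. So the total displacement is $O(\eps_n)$, we do remain in $U'$, and the process stops at some point $y_n$.

By \eqref{e:sel}, $(y_n,2s(y_n))$ is a scale. It is anchored because the process has stopped. Also $|F(y_n)|\ge c\,s(y_n)^{p+1}$. By Lemmas~\ref{tangency} and~\ref{branch}, $y_n$ is short for some $n$, a contradiction.
\end{proof}

\subsection{A uniform \L ojasiewicz inequality}
Lemma~\ref{branch} gives no information where $|F|$ is smaller than every power of $|v_n|$. We now exclude such points.

\begin{lem}\label{loj}
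Under {\rm(a)} or {\rm(b)}, there are an integer $K$ and a ball about $z$ on which $|v_n|^K\le|F|$ for all large $n$.
\end{lem}
\begin{proof}
We prove by downward induction on $i$ that there are $K_i\ge1$ and a ball $U_i\subset U''$ about $z$ with the following property. Every null sequence satisfying (a) or (b) has $|v_n|^{K_i}\le|F|$ on $Z_i\cap U_i$ for large $n$. For $i=k+1$ there is nothing to prove, and $i=0$ is the lemma.

Assume the statement for $i+1$. Choose $K_i=K>\max(d,\ 1+\ell K_{i+1})$, and let $O$ be the closed ball about $z$ of half the radius of $U_{i+1}$. We claim that, for large $n$,
\begin{equation}\label{e:nolevel}
\text{no }x\in Z_i\cap O\text{ satisfies }|F(x)|=|v_n(x)|^K>0 .
\end{equation}
Otherwise take such points $x_n$, and put $\rho_n=|v_n(x_n)|$ and $\sigma_n=\rho_n^{1/2}$. By Lemmas~\ref{anchored} and~\ref{tangency}, we may assume that $Y\wedge F$ is negligible for this scale. Near $x_n$ write $Y=\nu F+R$ with $R\perp F$. Since $|F(x_n)|=\sigma^{2K}$, the field $R$ is negligible at $x_n$. By \eqref{e:Yv}, $|\nu(x_n)|=(1+o(1))\rho^{1-K}$.

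Differentiate the identity $\omega(Y)=\nu g+\omega(R)$ exactly $i$ times at $x_n\in Z_i$. This gives
$$\nu(x_n)\,D^ig(x_n)=D^i\bigl(\omega(Y)-\omega(R)\bigr)(x_n)=O(1).$$
So the $i$-jet of $g$ at $x_n$ is $O(\rho^{K-1})$. For $i=k$ this is impossible. For $i<k$, (L2) gives $x_n'\in Z_{i+1}$ with $|x_n'-x_n|=o(\rho^{K_{i+1}})$. Then $|F(x_n')|=o(\rho^{K_{i+1}})$ and $|v_n(x_n')|=(1+o(1))\rho$. This contradicts the induction hypothesis and proves \eqref{e:nolevel}.

In case (b), every sequence $f_{n,t_n}$ also satisfies (b). So for large $n$, \eqref{e:nolevel} holds for all the maps $f_{n,t}$ at once. At a regular point $x\in Z_i\cap O$, the function $t\mapsto|f_{n,t}(x)-x|^K$ starts at $0$ and never reaches $|F(x)|$. At fixed points both sides vanish. This gives the inequality.

In case (a), consider the open subset of $Z_i\cap O$ where $|v_n|^K>|F|$. By \eqref{e:nolevel}, a point of its frontier would be a zero of $v_n$. But near such a point $|v_n|^K\le C_n|v_n|^{K-d}|F|\le|F|$. So this subset is also closed. It does not contain $z$, and therefore misses the component of $z$ in $Z_i\cap O$. By (L3), that component is a neighbourhood of $z$ in $Z_i$.
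\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
Take a closed ball $O\subset U''$ about $z$ on which Lemma~\ref{loj} holds. We claim that every derivative of $X_n$ tends to $0$ uniformly on $O\setminus\Sigma$, and that there, for large $n$,
\begin{equation}\label{e:vanish}
|X_n|\le2|v_n|+|F| .
\end{equation}
It suffices to check this along a subsequence of an arbitrary sequence $y_n\in O\setminus\Sigma$. If $|F(y_n)|$ is bounded away from zero, use \eqref{e:box}. If $|F(y_n)|\to0$, then $(y_n,|F(y_n)|^{1/(2K)})$ is a scale by Lemma~\ref{loj}. By Lemmas~\ref{tangency}--\ref{anchored}, $X_n-P_n$ is negligible at $y_n$ along a subsequence. The claim follows from $P_n\to0$ and \eqref{e:Yv}.

It remains to extend $X_n$ across $\Sigma$. Let $O'$ be a smaller concentric ball, and fix $i$. We show that $D^iX_n$ is $1$-Lipschitz on $O'\setminus Z_1$ for large $n$. Otherwise there are $y_n,y_n'\in O'\setminus Z_1$ with
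$$|D^iX_n(y_n)-D^iX_n(y_n')|>\rho_n:=|y_n-y_n'| .$$
By the claim, $\rho_n\to0$ and the segment $[y_n,y_n']$ must contain a fixed point $x_n$. Then $(x_n,4\rho_n)$ is a scale. Move $y_n$ and $y_n'$ along the gradient lines of $|g|$ for length $\rho_n$. These lines avoid $\Sigma$, so $D^iX_n$ changes by $o(\rho_n)$. By \eqref{e:cusp}, Lemma~\ref{branch} applies at both new points along a subsequence. The values of $D^iP_n$ at these points differ by $o(\rho_n)$, which is a contradiction.

Thus, for large $n$, all derivatives of $X_n$ of order at most $r$ extend continuously to $O'$. By analyticity, a segment with an end outside $Z_1$ meets $Z_1$ in a finite set. So the extensions satisfy the fundamental theorem of calculus on such segments, and by continuity on all segments. Hence the extension of $X_n$ is $C^r$. It vanishes on $\Sigma$ by \eqref{e:vanish}.
\end{proof}

\section{Describing the image of $\Theta$}\label{s:image}

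\begin{thm}\label{image}
The admissible shift functions are exactly the $\alpha^X$ with $X\in\hO$. Hence $\Theta(\hO)=\EE_0$ and $\Theta(\Omega)=\DD_0$.
\end{thm}
\begin{proof}
The path $\Theta(tX)$ shows that $\alpha^X$ is admissible. Conversely, let $f_t$ be a path in $\EE$ starting at $\id$, with shift functions $\alpha_t$, and let $z\in\Sigma$. All $f_t$ are embeddings on one neighbourhood of $z$. There $F\alpha_t>-1$, by \eqref{e:div} and continuity in $t$.

For $t'$ close to $t$, the map $\kappa=f_t^{-1}\circ f_{t'}$ is defined on a fixed ball about $z$. It has the shift function $\beta=\alpha_{t'}-\alpha_t\circ\kappa$. Any sequence of these pairs $(\kappa,\beta)$ with $t'-t\to0$ is a null sequence satisfying (b). So, given $r$, Theorem~\ref{key} provides $\delta>0$ such that $X[\beta]$ has a $C^r$ extension near $z$, vanishing on $\Sigma$, whenever $|t'-t|<\delta$.

By \eqref{e:cocycle}, $X[\alpha_{t'}]=X[\beta]+\kappa^\sharp X[\alpha_t]$. After finitely many steps we find that $X[\alpha_1]$ has such an extension too. As $r$ and $z$ are arbitrary, $X[\alpha_1]$ extends to a field $X\in\TT$. Finally, $1+\dv X=Jf_1>0$ on $\Sigma$.
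\end{proof}

\begin{cor}\label{small}
Let $f_n\in\DD_0$ tend to $\id$. Let $\beta_n$ be shift functions of $f_n$, not necessarily admissible, that tend to $0$ uniformly on compact subsets of $M\setminus\Sigma$. Then for each $r$ and large $n$, the field $X[\beta_n]$ extends to a tangent $C^r$ field on $M$, and these fields tend to $0$ in $C^r$.
\end{cor}
\begin{proof}
Condition (a) holds by Theorem~\ref{image} and Lemmas~\ref{moser} and~\ref{division}. Apply Theorem~\ref{key} near $\Sigma$ and \eqref{e:box} elsewhere.
\end{proof}

\section{Local sections of $\Theta$}\label{s:sections}

\begin{prop}\label{dich}
Let $X_n\in\Omega$, $\alpha_n=\alpha^{X_n}$ and $f_n=\Theta(X_n)\to\id$.
\begin{enumerate}
\item[\rm(1)] If $M\setminus\Sigma$ is disconnected, then $X_n\to0$.
\item[\rm(2)] If $\alpha_n(x)$ is bounded for some regular $x$, then a subsequence of $X_n$ converges to an element of $\NN:=\Theta^{-1}(\id)$.
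\item[\rm(3)] If $X_n$ has no convergent subsequence, then $\alpha_n\to\infty$ or $-\alpha_n\to\infty$ along a subsequence, and $\Phi$ is rigid.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $V$ be a component of $M\setminus\Sigma$. The frontier $\Gamma$ of $\overline V$ is non-empty and lies in $\Sigma$. Choose $w\in\Gamma$ at which the order of $F$ is least. A suitable derivative of a component of $F$ vanishes on $\Gamma$ and has non-zero differential at $w$. So, in a coordinate ball about $w$, we have $\Gamma\subset\{x_1=0\}$.

Each of the two open half-balls lies in $\overline V$ or misses it. Since $w\in\Gamma$, there is one of each kind. Thus $F$ vanishes on the whole wall $x_1=0$. Write $F=x_1^iG$, where $G$ is not identically zero on the wall. Moving $w$ along the wall and shrinking the ball, we may assume that $G$ has no zeros near its closure. Then one half-ball $H$ lies in $V$.

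Let $l_n(y)$ be the length of the arc $\Phi(y,[0,\alpha_n(y)])$. It is continuous on $H$, and it tends to $0$ at the wall by Lemma~\ref{moser}. As $G$ has no zeros, there is $\eps>0$ such that any arc of a trajectory that starts in $H$ and has length $l\le\eps$ has chord at least $l/2$. So for large $n$ the function $l_n$ never equals $\eps$. Hence $l_n<\eps$, and then $l_n\to0$ on $H$. Thus $\alpha_n\to0$ at each point of $H$. By Lemma~\ref{gap}, $\alpha_n\to0$ uniformly on compact subsets of $V$. Since $V$ is arbitrary, Corollary~\ref{small} applies.

(2) By (1) we may assume that $M\setminus\Sigma$ is connected. Pass to a subsequence for which $\alpha_n(x)$ converges. Lemma~\ref{gap}, applied to $\alpha_n-\alpha_{n'}$, shows that $\alpha_n$ converges uniformly on compact sets. So, as $n,n'\to\infty$, the map $\kappa=f_{n'}^{-1}\circ f_n$ tends to $\id$, and its shift function $\beta=\alpha_n-\alpha_{n'}\circ\kappa$ tends to $0$ on compact sets.

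Given $r$, Corollary~\ref{small} gives $\|X[\beta]\|_{C^r}\le1$ for all large $n,n'$. Fix a large $n'$. Then $X_n=X[\beta]+\kappa^\sharp X_{n'}$ is bounded in $C^r$. As $r$ is arbitrary, a subsequence of $X_n$ converges in $\TT$. The limit has zero divergence by \eqref{e:div}, so it lies in $\Omega$ and hence in $\NN$.

(3) Suppose $\alpha_n(x_n)\to a\in\R$ along a subsequence, where $x_n\to x\notin\Sigma$. Then $\Phi_a(x)=x$. Lemma~\ref{gap}, applied to $\alpha_n-a$ on a small ball about $x$, shows that $\alpha_n(x)$ is bounded. This contradicts (2). So $|\alpha_n|\to\infty$. By (1), $M\setminus\Sigma$ is connected, so we may fix the sign along a subsequence. If the sign is negative, use the maps $f_n^{-1}$. They have the admissible shift functions $-\alpha_n\circ f_n^{-1}$.
\end{proof}

\begin{lem}\label{kernel}
The set $\NN$ is a subgroup of $\TT$, and the fibres of $\Theta$ are its cosets. If $\Phi$ is not periodic, then $\NN=0$. If $\Phi$ is periodic, then it is rigid, $\NN\cong\Z$, and evaluation at any regular point is injective on $\NN$.
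\end{lem}
\begin{proof}
Apply Lemma~\ref{transl} to constant sequences. It shows that if $\Theta(X')=\Theta(X)$ and $X+W\in\hO$, then $X'+W\in\hO$ and $\Theta(X'+W)=\Theta(X+W)$. The first statement follows.

If $N\in\NN$, then $\dv N=0$. So $\Theta(N)=N^1$ by \eqref{e:moser}, and $N$ generates a circle action. Conversely, a circle action as in the definition of periodicity is a loop in $\DD$ that gives $\id$ a non-zero admissible shift function. By Theorem~\ref{image}, $\NN\ne0$.

Let $0\ne N_0\in\NN$. Proposition~\ref{dich}, applied to $nN_0$, shows that $\Phi$ is rigid and $M\setminus\Sigma$ is connected. Let $x$ be regular. If $N\in\NN$ and $N(x)$ is small enough, then $|\alpha^N(x)|\le\tau$, so $N=0$ by Lemma~\ref{gap}. Thus evaluation at $x$ embeds $\NN$ as a discrete subgroup of $\R F(x)$.
\end{proof}

\begin{thm}\label{cover}
If $\Phi$ is periodic or not rigid, then $\Theta$ induces a homeomorphism $\hO/\NN\to\EE_0$.
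\end{thm}
\begin{proof}
The induced map is a continuous bijection. Let $\Theta(X_n)\to\Theta(X)$, and put $X_n'=X_n-X$. By Lemma~\ref{transl}, $\Theta(X_n')\to\id$, so $X_n'\in\Omega$ for large $n$. Fix a regular point $x$.

If $\Phi$ is not rigid, then $\alpha^{X_n'}(x)$ is bounded, by Proposition~\ref{dich}(3). If $\NN=\Z N\ne0$, subtract multiples of $N$ so that $X_n'(x)$ lies between $0$ and $N(x)$. Then $\alpha^{X_n'}(x)$ is bounded again. By Proposition~\ref{dich}(2), every subsequence of $X_n$ has a further subsequence that converges to $X$ modulo $\NN$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

\subsection{Part (A)}
Put $\TT_0=C^\infty(M,\R)F$. For $\alpha\in C^\infty(M,\R)$, the formula for $X[\alpha]$ makes sense on all of $M$ and gives an element of $\hO\cap\TT_0$. Conversely, let $X\in\hO\cap\TT_0$. Near $\Sigma$ the field \eqref{e:moser} is a smooth multiple of $F$, so $\alpha^X$ extends smoothly to $M$. By Lemma~\ref{division} and the inverse function theorem, $\TT_0$ is closed and $\alpha\mapsto X[\alpha]$ is a homeomorphism onto $\hO\cap\TT_0$. It identifies $\varphi$ with the restriction of $\Theta$.

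Let $\Phi$ be periodic, with $\NN=\Z N$. If $N\in\TT_0$, then $\varphi$ is a $\Z$-covering by Theorem~\ref{cover}. Otherwise some continuous linear functional vanishes on $\TT_0$ and equals $1$ at $N$. It separates the sets $\TT_0+nN$, so Theorem~\ref{cover} shows that $\varphi$ is an embedding.

Let $\Phi$ be non-periodic. Then $\varphi$ is injective by Lemma~\ref{kernel}. A sequence as in (A) shows that $\varphi^{-1}$ is discontinuous and that $\Phi$ is rigid. Suppose that there is no such sequence, and let $\varphi(\alpha_n)\to\varphi(\alpha)$. By Lemma~\ref{transl}, for large $n$ we have $X[\alpha_n]-X[\alpha]=X[\beta_n]$, with $\beta_n$ smooth on $M$ and $\varphi(\beta_n)\to\id$. The inverse of $\varphi(\beta_n)$ also lies in $\IM\varphi$. So the alternative in Proposition~\ref{dich}(3) cannot occur for any subsequence. Hence $X[\beta_n]\to0$, that is, $\alpha_n\to\alpha$.

\subsection{Part (B)}
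For $f=\Theta(X)$ write $f+W=\Theta(X+W)$ whenever $X+W\in\hO$. By Lemma~\ref{transl}, this is well defined and continuous on an open subset of $\EE_0\times\TT$.

Each point $\Theta(X_i)$ of $\EE_0$ has a neighbourhood on which $f-X_i$ is a diffeomorphism. Take a locally finite partition of unity $\psi_i$ subordinate to these neighbourhoods, and put $W(f)=-\sum\psi_i(f)X_i$. Since $\hO$ and $\Omega$ are convex, the homotopy $f+tW(f)$, $0\le t\le1$, is defined on $\EE_0$, preserves $\DD_0$, and ends in $\DD_0$. So the inclusion $\DD_0\subset\EE_0$ is a homotopy equivalence.

Fix a regular point $x$, and put
$$\Omega_x=\{X\in\Omega:X(x)=0\},\qquad S=\Theta(\Omega_x).$$
The set $S$ consists of the elements of $\DD_0$ that have an admissible shift function vanishing at $x$. So it is a subgroup. By Lemma~\ref{kernel}, $\Theta$ is injective on $\Omega_x$.

Suppose $X_n\in\Omega_x$ and $\Theta(X_n)\to\Theta(X)\in\DD_0$. Then $\Theta(X_n-X)\to\id$, and the value of $X_n-X$ at $x$ is constant. By Proposition~\ref{dich}(2), a subsequence of $X_n$ converges in $\Omega_x$. Hence $S$ is closed in $\DD_0$ and homeomorphic to $\Omega_x$.

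The set $\Omega_x$ is an open convex neighbourhood of $0$ in an infinite-dimensional separable Fr\'echet space. It is radially homeomorphic to that space, and so to $\ell_2$ by the Anderson--Kadec theorem \cite{BP}.

Let $L=\DD_0/S$ be the space of left cosets. It is metrizable, and the projection $\pi:\DD_0\to L$ is open. Since $\Theta(X)S=\Phi_aS$ for $a=\alpha^X(x)$, the flow acts transitively on $L$. The map $\mathrm{ev}:L\to M$, $fS\mapsto f(x)$, is continuous and equivariant. Let $\Delta$ be a small open transversal disk at $x$, and put $T=\mathrm{ev}^{-1}(\Delta)$. Then $T$ is countable. For small $\eps$, the action identifies $T\times(-\eps,\eps)$ with the preimage of a flow box, which is open in $L$.

A lower semicontinuous map from a countable regular space to the non-empty subsets of a first countable space has a continuous selection \cite{Mi}. So $\pi$ has a section over $T$, and the flow extends it over $T\times(-\eps,\eps)$. By homogeneity, $\pi$ is a locally trivial principal $S$-bundle. A bundle with contractible fibre over a paracompact base has a section \cite{Do}. Therefore $\DD_0\cong L\times S\cong L\times\ell_2$.

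If $\Phi$ is periodic, the stabilizer of the coset $S$ in $\R$ is a proper closed subgroup that contains $\alpha^N(x)\ne0$. So $L$ is a circle. Otherwise $t\mapsto\Phi_tS$ is a continuous bijection $\R\to L$. Let $a:L\to\R$ be its inverse. If $\Phi$ is not rigid, then $a$ is continuous by Theorem~\ref{cover}, and $L\cong\R$.

Now let $\Phi$ be rigid and non-periodic. By the definition of rigidity, $a$ is discontinuous. If $T$ had an isolated point, then $L$ would be a $1$-manifold by homogeneity, and $a$ would be continuous. So $T$ is a countable metrizable space without isolated points, and $T\cong\Q$ by Sierpi\'nski's theorem.

The local product structure shows that $a\circ w$ is continuous for every continuous map $w$ from a locally path connected space to $L$. Suppose that $L$ is homotopy equivalent to a CW-complex. Then there is a homotopy $H_t$ from $\id_L$ to a map that factors through that complex, so $a\circ H_1$ is continuous. Let $l_n\to l$ in $L$. The continuous function $t\mapsto a(H_tl_n)-a(H_tl)$ is a flow time between the paths $\mathrm{ev}(H_tl)$ and $\mathrm{ev}(H_tl_n)$, whose uniform distance tends to $0$. It tends to $0$ at $t=1$, hence also at $t=0$ by Lemma~\ref{gap}. So $a$ is continuous, a contradiction.

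\subsection{Part (C)}
Let $\Phi$ be rigid, with $f_n=\Theta(X_n)\to\id$ and $\alpha_n=\alpha^{X_n}\to\infty$. For a regular point $x$ we have $\Phi(x,\alpha_n(x))\to x$, which excludes (1). The map $\Pi_{\alpha_n(x)}(x)$ is induced by $Df_n(x)$, which excludes (2).

If the entropy is positive, the variational principle and Ruelle's inequality \cite{Ru} give an ergodic measure on $M\setminus\Sigma$ with a positive Lyapunov exponent. The exponent of $F$ is zero, and angles between Oseledets subspaces decay at most subexponentially. So (3) implies (2).

Let $z\in\Sigma$ and $A=DF(z)\ne0$; say $dF_1(z)\ne0$ in a chart. The first component of $X_n$ vanishes on the hypersurface $F_1=0$. So $X_n$ is a smooth multiple of $F$ near $z$, and $\alpha_n$ extends smoothly to $z$ by \eqref{e:moser}. With $t_n=\alpha_n(z)$ we get $e^{t_nA}=Df_n(z)\to1$.

On a short segment from $z$ transversal to the hypersurface, $|F(y)|\ge c|y-z|$ and $|f_n(y)-y|\le o(1)|y-z|$. By \eqref{e:tau}, $|\alpha_n(y)|\ne\tau$ for $y\ne z$ on this segment and large $n$. Since $\alpha_n>\tau$ at the far end, $t_n\ge\tau$. By the Jordan form, $A$ is semisimple with purely imaginary eigenvalues. This excludes (4).

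Finally, suppose in addition that all regular trajectories are closed, with return germs of finite order. We must show that $\Phi$ is periodic. Let $\theta(x)$ be the period of $x$ multiplied by the order of its return germ. A finite order diffeomorphism of a connected manifold that is the identity on a non-empty open set is the identity. Hence $\theta$ is continuous, and it is a shift function of $\id$. The value at $x$ of any other shift function of $\id$ is a multiple of $\theta(x)$.

Fix a regular $x$, and choose integers $q_n\to\infty$ such that $\beta_n=\alpha_n-q_n\theta$ is bounded at $x$. The set $M\setminus\Sigma$ is connected by Proposition~\ref{dich}(1). By Lemma~\ref{gap}, a subsequence of $\beta_n$ converges on compact sets to a shift function of $\id$. Changing $q_n$ by a constant, we may assume that $\beta_n\to0$ at $x$, and hence on compact sets. By \eqref{e:cocycle}, $q_nX[\theta]=X_n-X[\beta_n]$. By Corollary~\ref{small}, $X[\theta]$ has a tangent $C^r$ extension for every $r$. It has zero divergence by \eqref{e:div}, so it is a non-zero element of $\NN$. Thus $\Phi$ is periodic. \qed

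\subsection{Flows with an invariant $1$-form}
Suppose that a $1$-form $\vartheta$ satisfies $\vartheta(F)=1$ and $i_Fd\vartheta=0$, as for suspensions and Reeb flows. If $f=\varphi(\alpha)\in\DD_0$, then $f^*\vartheta-\vartheta=d\alpha$. So $\alpha-\alpha(x)$ depends continuously on $f$, and therefore so does
$$\Phi_{\alpha(x)}=f\circ\varphi(\alpha-\alpha(x))^{-1}.$$
This identifies $L$ with the group $\{\Phi_t\}$ in its $C^\infty$ topology. For an irrational linear flow, $L$ is thus a dense line in the torus. For the suspension of a diffeomorphism $h$, the group $\DD_0$ is contractible if and only if $h$ generates an infinite discrete group of diffeomorphisms.

\section{Proof of Theorem~\ref{example}}\label{s:example}
Let $x,y,z\in\R/2\pi\Z$ be the coordinates on $T^3$, and put $I_n=(4^{-n},2\cdot4^{-n})$ for $n\ge1$. Choose bump functions $\chi_n,\psi_n$ supported in $I_n$ such that $\psi_n=1$ on the support of $\chi_n$, and $\chi_n(z_n)=1$ for some $z_n$. Choose integers $q_n\ge2$ so large that $\psi_n/q_n\to0$ in $C^\infty$. Then choose $\eta_n>0$ so small that
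$$w(x,z)=\sum_n\eta_n\chi_n(z)\cos(q_nx)$$
is smooth. Take a smooth function $e(z)$ with $e(0)=0$, $e>0$ elsewhere, and $e(z_n)\le\eta_n/n$. Take also a non-zero bump function $c(z)\ge0$ supported in $(2,3)$. Put
$$F=(\sin^2y+e(z))\,\partial_x+w(x,z)\,\partial_y+c(z)\,\partial_z .$$
The zeros of $F$ form the two circles $z=\sin y=0$, where its $2$-jet is non-zero. Points with $c(z)>0$ do not belong to their $\omega$-limit sets.

For $z\in I_n$, the function
$$\int_0^y(\sin^2s+e(z))\,ds-\frac{\eta_n\chi_n(z)}{q_n}\sin(q_nx)$$
is a first integral on the universal cover. So the trajectories there are graphs of $2\pi/q_n$-periodic functions $y(x)$, which are constant when $\chi_n(z)=0$. Hence the time-one map of the smooth field $2\pi\psi_nF/\bigl(q_n(\sin^2y+e)\bigr)$ is
$$f_n(x,y,z)=(x+2\pi\psi_n(z)/q_n,\ y,\ z).$$
Thus $f_n\in\DD_0\cap\IM\varphi$ and $f_n\to\id$.

Consider the closed trajectory through $(\pi/(2q_n),0,z_n)$, and let $p_n$ be its point with $x=0$. Then $|F(p_n)|\ge\eta_n$. At the points of this trajectory with $x\in\pi/(2q_n)+(2\pi/q_n)\Z$, we have $|F|=e(z_n)\le\eta_n/n$. These points separate $p_n$ from $f_n(p_n)$. So every path from $\id$ to $f_n$ in $\EE$ contains a map $h$ that sends $p_n$ to one of them.

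The map $h$ has a shift function, and the flow preserves the Euclidean volume $\mu$ for $z\in I_n$. So $h$ preserves $i_F\mu$ there. Hence the map induced by $Dh(p_n)$ on the normal planes has determinant $|F(p_n)|/|F(h(p_n))|\ge n$, and $\|Dh(p_n)\|\ge\sqrt n$. Therefore no $C^1$-bounded subset of $\EE$ contains paths from $\id$ to $f_n$ for all large $n$.

It follows that $\IM\varphi$ is not locally path connected, so $\varphi$ is not a covering onto its image. Suppose now that the identity map of $\DD_0$, or of $\EE_0$, is homotopic to a composition $b\circ a$ through a CW-complex. The tracks of $\id,f_1,f_2,\dots$ under the homotopy form a compact set. A CW-complex is locally path connected, so for large $n$ the point $b(a(f_n))$ is joined to $b(a(\id))$ inside a fixed $C^1$-bounded neighbourhood. Together these paths join $f_n$ to $\id$ inside a $C^1$-bounded set, a contradiction. \qed

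\begin{thebibliography}{MNR}
\bibitem[Ba]{Ba} A.~Banyaga, \emph{The structure of classical diffeomorphism groups}, Kluwer, 1997.
\bibitem[BP]{BP} C.~Bessaga and A.~Pe\l czy\'nski, \emph{Selected topics in infinite-dimensional topology}, PWN, Warsaw, 1975.
\bibitem[BM]{BM} E.~Bierstone and P.~Milman, \emph{Semianalytic and subanalytic sets}, Publ. Math. IH\'ES \textbf{67} (1988), 5--42.
\bibitem[Do]{Do} A.~Dold, \emph{Partitions of unity in the theory of fibrations}, Ann. of Math. \textbf{78} (1963), 223--255.
\bibitem[GG]{GG} V.~Ginzburg and B.~G\"urel, \emph{Approximate identities and Lagrangian Poincar\'e recurrence}, arXiv:1812.00299.
\bibitem[GM]{GM} S.~Glasner and D.~Maon, \emph{Rigidity in topological dynamics}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 309--320.
\bibitem[\L o]{Lo} S.~\L ojasiewicz, \emph{Sur le probl\`eme de la division}, Studia Math. \textbf{18} (1959), 87--136.
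\bibitem[M03]{M03} S.~Maksymenko, \emph{Smooth shifts along trajectories of flows}, Topology Appl. \textbf{130} (2003), 183--204; arXiv:math/0106199.
\bibitem[M10]{M10} S.~Maksymenko, \emph{Image of a shift map along the orbits of a flow}, Indiana Univ. Math. J. \textbf{59} (2010); arXiv:0902.2418.
\bibitem[M11]{M11} S.~Maksymenko, \emph{Local inverses of shift maps along orbits of flows}, Osaka J. Math. \textbf{48} (2011); arXiv:0806.1502.
\bibitem[Ma]{Ma} B.~Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem[MNR]{MNR} L.~Meersseman, M.~Nicolau and J.~Rib\'on, \emph{On the automorphism group of foliations with geometric transverse structure}, arXiv:1810.07244.
\bibitem[Mi]{Mi} E.~Michael, \emph{Continuous selections and countable sets}, Fund. Math. \textbf{111} (1981), 1--10.
\bibitem[Mo]{Mo} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.
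\bibitem[Ru]{Ru} D.~Ruelle, \emph{An inequality for the entropy of differentiable maps}, Bol. Soc. Brasil. Mat. \textbf{9} (1978), 83--87.
\end{thebibliography}

\end{document}
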